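\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\title{A Criterion for Norming Biggins' Martingale\\ for Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for Biggins' martingale, rescaled
by constants, to have a nontrivial limit in probability. The condition involves
no logarithmic moment and includes the boundary case. We also show that the
convergence need not be almost sure, even away from the boundary.
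\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{Mathematics Subject Classification.} Primary 60J80.}
\footnotetext{\textit{Key words and phrases.} Branching random walk,
Seneta--Heyde norming, smoothing transform.}}

Consider a branching random walk on the line started from one particle, the root
$0$, at the origin. The displacements of the children of a particle form a copy
of a random list $\{X_i\}_{i=1}^L$, where $0\le L\le\infty$, and different
particles use independent copies. A particle $\sigma$ has generation $|\sigma|$
and position $S(\sigma)$, and $\tau<\sigma$ means that $\tau$ is a strict ancestor
of $\sigma$. The first $n$ generations generate the $\sigma$-field $\F_n$. Put
$m(\alpha):=\E\sum_{i=1}^L e^{-\alpha X_i}$. We always suppose that $m(0)>1$, so
that the extinction probability $q$ is less than $1$.

Fix a real $\alpha$ with $m(\alpha)<\infty$. The weight of a particle and
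Biggins' martingale are
\[
T(\sigma):=\frac{e^{-\alpha S(\sigma)}}{m(\alpha)^{|\sigma|}}\,,\qquad
W_n:=\sum_{|\sigma|=n}T(\sigma)\,.
\]
Let $T_1,T_2,\dots$ be the weights of the children of the root, with $T_i:=0$ for
$i>L$. Let $(Y_n)$ be the random walk from $0$ with step law
\[
\E f(Y_1)=\E\sum_{i=1}^L T_i\,f(-\log T_i)\,.
\]
Since $m(0)>1$, the step is not a.s.\ zero. If $m(\theta\alpha)<\infty$ for some
$\theta\in[0,1)$, then
\begin{equation}\label{e.mean}
\E e^{(1-\theta)Y_1}=\E\sum_{i=1}^L T_i^{\theta}<\infty
\quad\text{and}\quad
\E Y_1=\log m(\alpha)-\frac{\alpha m'(\alpha)}{m(\alpha)}\in[-\infty,\infty)\,,
\end{equation}
where $\alpha m'(\alpha):=-\E\sum_{i=1}^L\alpha X_ie^{-\alpha X_i}$.

The theorem of Biggins (1977), in the form proved by Lyons (1997), says that when
$m'(\alpha)$ is finite, $\lim W_n$ is nontrivial if and only if
$\E[W_1\log^+W_1]<\infty$ and $\alpha m'(\alpha)/m(\alpha)<\log m(\alpha)$. Once
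rescaling by constants is allowed, the first condition disappears and the second
becomes a weak inequality:

\begin{theorem}\label{t.iff}
Suppose that $m(\alpha)<\infty$ and that $m(\theta\alpha)<\infty$ for some
$\theta\in[0,1)$; the latter holds, for instance, if $\E L<\infty$. The following
conditions are equivalent:
\begin{itemize}
\item[\rm(i)] for some constants $c_n>0$, the sequence $c_nW_n$ converges in
probability to a finite limit $\Delta$ with $\Prob[\Delta=0]=q$;
\item[\rm(ii)] the same holds with $\Prob[\Delta=0]<1$;
\item[\rm(iii)] $\alpha m'(\alpha)/m(\alpha)\le\log m(\alpha)$.
\end{itemize}
\end{theorem}

Sufficiency comes from the next result, whose first part needs no moment other
than $m(\alpha)$.

\begin{theorem}\label{t.gen}
Suppose that $m(\alpha)<\infty$ and $\limsup Y_n=\infty$ a.s. Then there are
nondecreasing constants $c_n>0$ with $c_{n+1}/c_n\to1$ such that, given survival,
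$\log(c_nW_n)$ is tight and $W_{n+1}/W_n\to1$ in probability. Suppose in addition
that
\begin{itemize}
\item[\rm(a)] $m(\theta\alpha)<\infty$ for some $\theta\in[0,1)$, or
\item[\rm(b)] $\sum_nW_n=\infty$ with positive probability.
\end{itemize}
Then $c_nW_n$ converges in probability to a finite limit $\Delta$ with
$\Prob[\Delta=0]=q$. Moreover, $\Delta=\sum_iT_i\Delta(i)$ a.s., where $\Delta(i)$
is the corresponding limit for the $i$th child of the root.
\end{theorem}

The mode of convergence cannot be improved, and the additional hypothesis cannot
be omitted:

\begin{theorem}\label{t.ex}
Let $\alpha=1$.
\begin{itemize}
\item[\rm(A)] There is a branching random walk with $\E L=4$ and
$m'(1)/m(1)<\log m(1)$, whose displacements are i.i.d., two-valued and
independent of the tree, such that $\limsup c_nW_n=\infty$ a.s.\ for all constants
$c_n$ as in Theorem~\ref{t.iff}{\rm(ii)}.
\item[\rm(B)] There is a branching random walk with $m(1)<\infty$ and
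$Y_1\ge\log 3$ for which no constants $c_n$ make $c_nW_n$ converge in probability
to a finite limit other than $0$.
\end{itemize}
\end{theorem}

\begin{remark}
The constants in Theorem~\ref{t.gen} are bounded exactly when $\lim W_n$ is
nontrivial. That case was characterized, with no assumption on $m'(\alpha)$, by
Iksanov (2004) and Alsmeyer and Iksanov (2009). Theorem~\ref{t.gen} gives the
order of $W_n$ when the limit is $0$, provided only that $Y_n$ does not drift to
$-\infty$.
\end{remark}

\begin{remark}
Norming by constants goes back to Seneta (1968) and Heyde (1970) for
Galton--Watson processes. Biggins and Kyprianou (1997) proved (i) when $L$ is
finite, $\alpha$ is interior to $\{m<\infty\}$ and the inequality (iii) is strict.
The boundary case, with equality in (iii), was raised by Biggins and Kyprianou
(2005). After work of Hu and Shi (2009), A\"\i d\'ekon and Shi (2014) showed that
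one can take $c_n=\sqrt n$ if $\E Y_1^2<\infty$ and two conditions of $L\log L$
type hold, one being $\E[W_1(\log^+W_1)^2]<\infty$; see also Boutaud and Maillard
(2019). He, Liu and Zhang (2016) and Boutaud and Maillard (2020) treated walks
$Y_n$ attracted to a stable law, again under conditions of $L\log L$ type. These
papers on the boundary case identify $c_n$ and $\Delta$ explicitly, whereas our
constants are defined through Laplace transforms. Their constants are
$O(n^\gamma)$ for some $\gamma<1$, so their settings fall under (b); that of
Biggins and Kyprianou (1997) falls under (a). The new cases in
Theorem~\ref{t.iff} include centered walks in no domain of attraction, and
finite-variance walks for which the $L\log L$ conditions fail, so that the
derivative martingale tends to $0$ (Chen (2015)).
\end{remark}

\begin{remark}
For Galton--Watson processes the convergence is almost sure (Heyde (1970)). In the
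boundary case it is not (A\"\i d\'ekon and Shi (2014)). Example (A) satisfies the
hypotheses of Biggins and Kyprianou (1997), so their theorem cannot be
strengthened to almost sure convergence. We know of no earlier example of this
kind.
\end{remark}

We use the size-biased tree with a distinguished ray $(v_n)$ from Lyons (1997).
Under its law $\widehat\Prob$, the families of the particles $v_n$ are i.i.d.\
with law biased by $W_1$, the child $v_{n+1}$ is picked in proportion to its
weight, and $-\log T(v_n)$ is the walk $Y_n$. For nonnegative $\F_n$-measurable
$f_\sigma$, one has the many-to-one formula
$\E\sum_{|\sigma|=n}T(\sigma)f_\sigma=\widehat\E f_{v_n}$. Stopping lines and slow
variation were used for the equation $\Delta=\sum_iT_i\Delta(i)$ by Biggins and
Kyprianou (1997, 2005) and Kyprianou (1998). Existence of solutions for finite $L$
is due to Liu (1998). Uniqueness under (a) is known from Biggins and Kyprianou
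(2005) and Alsmeyer, Biggins and Meiners (2012); we include a direct proof of the
version we need. The main new points are the estimates \eqref{e.lin} and
\eqref{e.rho}, which concern $W_n$ itself and are uniform in $n$. The second uses
a contraction argument of the kind familiar for concave operators
(Krasnosel'skii (1964)). Case (b) is analogous to the uniqueness of invariant
measures for recurrent affine recursions (Babillot, Bougerol and Elie (1997)), and
the fractional moment bound in the converse is that of Kahane and Peyri\`ere
(1976).

\begin{proof}[Proof of Theorem~\ref{t.gen}]
Let $u_n(t):=\E[1-e^{-tW_n}]$. This function is strictly increasing and concave
and vanishes at $0$, so $u_n(st)\ge(s\wedge1)u_n(t)$. Jensen's inequality and the
branching property give
\begin{equation}\label{e.rec}
u_{n+1}\le u_n\,,\qquad 1-u_{n+1}(t)=\E\prod_i\bigl(1-u_n(tT_i)\bigr)\,.
\end{equation}

\step{Near linearity.}
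We claim that for all $K\ge1$ and $\eps>0$, there is $\delta>0$ such that for all
$n$ and $t$,
\begin{equation}\label{e.lin}
u_n(t)\le\delta\quad\Longrightarrow\quad u_{n+1}(Kt)\ge(1-\eps)K\,u_n(t)\,.
\end{equation}
Let $\C$ be the set of $\sigma>0$ with $T(\sigma)\le1/K$ and $T(\tau)>1/K$ for
$0<\tau<\sigma$. Put $A:=\sum_{\sigma\in\C}T(\sigma)$. By the many-to-one formula,
$\E A=\Prob[Y_k\ge\log K\text{ for some }k\ge1]=1$. For $k\ge1$, let $\C_k$
consist of the members of $\C$ in generations at most $k$ and the particles of
generation $k$ that have no ancestor in $\C$. Then $\C_1$ is the first generation,
and $\C_{k+1}$ arises from $\C_k$ by replacing some particles of generation $k$ by
their children. By \eqref{e.rec}, the expectation of
$\prod_{\sigma\in\C_k}(1-u_n(KtT(\sigma)))$ is nondecreasing in $k$. Hence
\[
1-u_{n+1}(Kt)\le\E\prod_{\sigma\in\C}\bigl(1-u_n(KtT(\sigma))\bigr)
\le\E\exp\bigl(-Ku_n(t)A\bigr)\,,
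\]
because $u_n(KtT(\sigma))\ge KT(\sigma)u_n(t)$ on $\C$. Since
$\E[1-e^{-zA}]/z\to1$ as $z\downarrow0$, this proves \eqref{e.lin}.

\step{Consecutive generations.}
Next we show that
\begin{equation}\label{e.rho}
\rho_n:=\inf_{t>0}\frac{u_{n+1}(t)}{u_n(t)}\longrightarrow1\,.
\end{equation}
We have $\rho_n\le1$, and $\rho_0>0$ by \eqref{e.lin} with $K=1$. Given $n$ and
$t$, mark the $i$th child of the root with probability $u_n(tT_i)$, independently
given $\F_1$. Let $N$ be the number of marks. Then $\Prob[N\ge1]=u_{n+1}(t)$ and
\[
\Prob[N\ge2]\ge\E\bigl[u_n(tT_1)u_n(tT_2)\bigr]\ge\kappa\,u_{n+1}(t)^2\,,
\qquad\kappa:=\E\bigl[(T_1\wedge1)(T_2\wedge1)\bigr]\,.
\]
Here $\kappa>0$ because $m(0)>1$. Inserting $u_{n+1}\ge\rho_nu_n$ in
\eqref{e.rec}, we get
\[
u_{n+2}(t)\ge\E\bigl[1-(1-\rho_n)^N\bigr]
\ge\rho_nu_{n+1}(t)+\kappa\rho_n(1-\rho_n)\,u_{n+1}(t)^2\,.
\]
So $\rho_n$ increases to a limit $\rho\in(0,1]$. If $\rho<1$, take $\eps<1-\rho$
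and the corresponding $\delta$ from \eqref{e.lin} with $K=1$. Treating the cases
$u_{n+1}(t)\le\delta$ and $u_{n+1}(t)>\delta$ separately gives
\[
\rho_{n+1}\ge\min\bigl\{1-\eps,\ \rho_n+\kappa\delta\rho_n(1-\rho_n)\bigr\}\,.
\]
The right side has a limit greater than $\rho$, a contradiction.

\step{The constants.}
By \eqref{e.rec} and \eqref{e.lin} with $K=2$, for each $\gamma<1$ there is
$\delta_\gamma>0$ such that $u_n(t)\le\delta_\gamma$ implies
$u_n(t/2)\le2^{-\gamma}u_n(t)$. Fix $0<a<\min\{1-q,\delta_{1/2}\}$ and define
$c_n$ by $u_n(c_n)=a$. This is possible since $u_n(\infty)\ge1-q$, and $c_n$ is
nondecreasing by \eqref{e.rec}. We have $u_n(2^{-k}c_n)\le2^{-k/2}$, which is below
$\delta_\gamma$ after a number of halvings that does not depend on $n$. Therefore
\begin{equation}\label{e.potter}
u_n(sc_n)\le C_\gamma s^\gamma\qquad(n\ge0,\ s>0,\ 0\le\gamma<1)\,.
\end{equation}
In particular, $c_nW_n$ is tight. As $u_n(c_n)=a$, it lies in a fixed compact
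subset of $(0,\infty)$ with probability bounded away from $0$. Thus
$\inf_nu_n(rc_n)>a$ for each $r>1$. By \eqref{e.rho}, $u_{n+1}(rc_n)>a$ for large
$n$, whence $c_{n+1}/c_n\to1$. Furthermore, with $\chi(z):=e^{-z}-1+z\ge0$, the
martingale property gives
\[
\E\bigl[e^{-c_nW_n}\chi\bigl(c_n(W_{n+1}-W_n)\bigr)\bigr]
=u_n(c_n)-u_{n+1}(c_n)\le1-\rho_n\,.
\]
Together with tightness, this shows that
\begin{equation}\label{e.inc}
c_n(W_{n+1}-W_n)\to0\quad\text{in probability.}
\end{equation}

\step{Limit points.}
Label particles by finite words in the positive integers. Attach to every word
$\sigma$, born or not, its own copy $(T_i(\sigma))_i$ of $(T_i)_i$, and let
$W_n^\sigma$ be the martingale of the subtree at $\sigma$. Let $n$ and $n'$ tend to
infinity along any two sequences. The countable family
$\bigl(T_i(\sigma),c_nW_n^\sigma,c_{n'}W_{n'}^\sigma\bigr)_{\sigma,i}$ is tight.
Along a subsequence, it converges in law to a family
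$\bigl(T_i(\sigma),Z(\sigma),Z'(\sigma)\bigr)_{\sigma,i}$. We keep the notation
$W_k$ and $\F_k$ for the objects built from its weights, and write $Z,Z'$ for the
values at the root. For each $k$, the subfamilies rooted at the words of length $k$
are independent copies of the whole family and are independent of $\F_k$. Also,
\begin{equation}\label{e.norm}
\E e^{-Z}=\E e^{-Z'}=1-a\,.
\end{equation}
Since $W_{n+1}=\sum_iT_iW_n^i$, it follows from \eqref{e.inc} that a.s.
\begin{equation}\label{e.super}
Z(\sigma)\ge\sum_iT_i(\sigma)Z(\sigma i)\,,\qquad
Z'(\sigma)\ge\sum_iT_i(\sigma)Z'(\sigma i)\,.
\end{equation}
Thus $s:=\Prob[Z=0]$ satisfies $s<1$ and $s\le\E s^L$, which forces $s\le q$. On
extinction, $W_n$ is eventually $0$. Hence no limit point of the law of $c_nW_n$
given survival has an atom at $0$. With \eqref{e.inc}, this proves the first part
of the theorem.

For the second part, it suffices to show that equality holds in \eqref{e.super} and
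that $Z=Z'$ a.s. Indeed, $c_nW_n$ is then Cauchy in probability, and its limit has
the stated properties.

\step{Case} (b).
Let $U(\sigma)$ be one of $Z(\sigma)$, $Z'(\sigma)$ and
$Z(\sigma)\wedge Z'(\sigma)$. By \eqref{e.super},
\[
R(\sigma):=U(\sigma)-\sum_iT_i(\sigma)U(\sigma i)\ge0\,,
\]
and iteration gives $\sum_\sigma T(\sigma)R(\sigma)\le U(0)<\infty$. Suppose that
$r:=\E[R(0)\wedge1]>0$. Put $A_k:=\sum_{|\sigma|=k}T(\sigma)(R(\sigma)\wedge1)$, so
that $A_k\le W_k$ and $\E[A_k\mid\F_k]=rW_k$. For the event $B:=\{\sum_kA_k>M\}$,
we obtain
\[
M\ge\E\sum_kA_k\mathbf 1_{B^c}\ge\E\sum_kW_k\bigl(r-\Prob[B\mid\F_k]\bigr)^+\,.
\]
Thus $\sum_kW_k<\infty$ a.s.\ on the event $\{\sup_k\Prob[B\mid\F_k]\le r/2\}$. By
Doob's inequality, the complement of this event has probability at most
$2\Prob[B]/r$, which tends to $0$ as $M\to\infty$. This contradicts (b), so $R=0$
a.s.\ for all three choices of $U$.

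If both $Z>Z'$ and $Z<Z'$ had positive probability, then with positive probability
we would have $L\ge2$, $Z(1)>Z'(1)$ and $Z(2)<Z'(2)$. On that event,
$Z\wedge Z'>\sum_iT_i(Z(i)\wedge Z'(i))$, contrary to what was just shown. So one of
$Z,Z'$ dominates the other a.s., and they are equal by \eqref{e.norm}.

\step{Case} (a).
By \eqref{e.mean} and \eqref{e.potter},
\[
\sup_n\E\Bigl[1-\exp\Bigl(-\sum_{i>k}T_ic_nW_n^i\Bigr)\Bigr]
\le C_\theta\,\E\sum_{k<i\le L}T_i^\theta\longrightarrow0\qquad(k\to\infty)\,,
\]
so equality holds in \eqref{e.super}. Fix $s,t>0$, put $U:=sZ+tZ'$ and
$\phi(z):=\E e^{-zU}$, and define
\[
f(x):=\E\bigl[Z\exp(-e^{-x}U)\bigr]\,,\qquad
g(x):=\E\bigl[Z'\exp(-e^{-x}U)\bigr]\,,\qquad h:=f+g\,.
\]
These functions are finite, positive and nondecreasing. Expanding $Z$ and $U$ over
the first generation gives
\[
f(x)=\E\sum_{i=1}^LT_i\,f(x-\log T_i)\prod_{j\ne i}\phi(e^{-x}T_j)
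=:\int f(y)\,P(x,dy)\,,
\]
and $g$ satisfies the same equation. The kernel $P$ is dominated by the transition
kernel of the walk.

Let $\Pi_n(x)$ be the product of $\phi(e^{-x}T(\sigma))$ over all siblings $\sigma$
of $v_1,\dots,v_n$. The last display says that $f(x+Y_n)\Pi_n(x)$ is a
$\widehat\Prob$-martingale. As $z\downarrow0$, we have
$\prod_j\phi(zT_j)=\E[e^{-zU}\mid\F_1]\to1$ a.s. The biased law of a family is
absolutely continuous with respect to the original one, so $\Pi_n(x)\to1$
$\widehat\Prob$-a.s.\ as $x\to\infty$. Given $y\ge0$, stop the martingale at the
a.s.\ finite time $\tau:=\min\{n:Y_n\ge y\}$ to get
$f(x)\ge f(x+y)\,\widehat\E\,\Pi_\tau(x)$. Hence
\begin{equation}\label{e.slow}
f(x+y)/f(x)\to1\qquad(x\to\infty)\,,
\end{equation}
locally uniformly in $y$ by monotonicity. The same holds for $g$ and $h$.

We now show that $f/h$ is constant. Let $(\eta_n)$ be the Markov chain with kernel
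$h(y)P(x,dy)/h(x)$, started at a fixed $x$. Then $(f/h)(\eta_n)$ is a bounded
martingale. The law of the first $n$ steps of the chain is at most $h(x+Y_n)/h(x)$
times that of the walk started at $x$. For $z\ge x$ and
$\tau_z:=\min\{n:\eta_n>z\}$, it follows that
\[
\Prob[\tau_z>n]\le\frac{h(z)}{h(x)}\,\Prob\Bigl[\max_{k\le n}Y_k\le z-x\Bigr]
\longrightarrow0\qquad(n\to\infty)\,.
\]
Therefore
\begin{equation}\label{e.stop}
(f/h)(x)=\E\bigl[(f/h)(\eta_{\tau_z})\bigr]\,.
\end{equation}

We claim that the overshoots $\eta_{\tau_z}-z$, $z\ge x$, are tight. Let $H$ be the
first strictly positive value of $(Y_n)$. By the duality lemma (Feller (1971),
Chapter XII),
\[
\Prob[H>y]=\int_{(-\infty,0]}\Prob[Y_1>y-w]\,\nu(dw)\,,
\]
where $\nu$ is the renewal measure of the weak descending ladder heights. This
measure is uniformly bounded on unit intervals, so \eqref{e.mean} gives
$\E e^{2\eps H}<\infty$ for $\eps:=(1-\theta)/3$. By \eqref{e.slow}, there is $C$
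such that $h(w+y)\le Ce^{\eps y}h(w)$ for all $w\ge x$ and $y\ge0$. Thus, from any
record value $w\ge x$ of the chain, the increment to the next strict record has law
at most $Ce^{\eps y}\,\Prob[H\in dy]$. This has two consequences, both uniform in
$w$. First, the increment exceeds $y$ with probability $O(e^{-\eps y})$. Second, it
exceeds some fixed $d>0$ with probability at least $1/2$, so the expected number of
records in a unit interval is bounded. An overshoot greater than $K$ requires, for
some $j\ge0$, a record in $(z-j-1,z-j]$ followed by an increment greater than
$K+j$. Its probability is therefore $O(e^{-\eps K})$, uniformly in $z$. This proves
the claim.

By \eqref{e.slow} and \eqref{e.stop}, we now have $(f/h)(z)\to(f/h)(x)$ as
$z\to\infty$. Since $x$ was arbitrary, $f/h$ is constant, and so $f/g$ is a constant
$c(s,t)$. Showing the dependence on $(s,t)$ by subscripts, we have
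\[
f_{1,1}\bigl(x-\log(s\vee t)\bigr)\le f_{s,t}(x)
\le f_{1,1}\bigl(x-\log(s\wedge t)\bigr)\,,
\]
and likewise for $g$. Letting $x\to\infty$ and using \eqref{e.slow}, we see that
$c(s,t)=c(1,1)=:c$. That is, $\E[(Z-cZ')e^{-sZ-tZ'}]=0$ for all $s,t>0$. Uniqueness
of Laplace transforms gives $Z=cZ'$ a.s., and $c=1$ by \eqref{e.norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.iff}]
If (iii) holds, then $0\le\E Y_1<\infty$ by \eqref{e.mean}. Hence
$\limsup Y_n=\infty$ a.s., by the strong law or the Chung--Fuchs theorem, and
Theorem~\ref{t.gen} gives (i). Since $q<1$, (i) implies (ii).

Suppose that (ii) holds. Given $\F_n$, on $\{W_n>0\}$, the ratio $W_{n+1}/W_n$ is a
convex combination of copies of $W_1$. All such combinations have mean $1$, and
they form a uniformly integrable family. So for each $\eps\in(0,1)$, there is $p>0$
with
\[
\Prob\bigl[W_{n+1}\ge(1-\eps)W_n\bigm|\F_n\bigr]\ge p\qquad\text{for all }n\,.
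\]
Choose $\delta>0$ with $\liminf\Prob[c_nW_n>\delta]>0$. If
$c_{n+1}/c_n\ge(1+\eps)/(1-\eps)$ for infinitely many $n$, then along those $n$, we
have $c_{n+1}W_{n+1}-c_nW_n\ge\eps\delta$ with probability bounded away from $0$.
This contradicts convergence in probability. Therefore $\limsup c_{n+1}/c_n\le1$.
Now if (iii) fails, then by \eqref{e.mean} there is $\gamma\in(\theta,1)$ with
$\mu:=\E\sum_iT_i^\gamma=\E e^{(1-\gamma)Y_1}<1$. Subadditivity of $x^\gamma$ gives
$\E(c_nW_n)^\gamma\le c_n^\gamma\mu^n\to0$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ex}{\rm(A)}]
Let the factors $e^{-X}$ be independent copies of a variable $\omega$ that equals
$1/2$ or $3/2$ with equal probability. Every particle has three children of
\textbf{rank} $0$. For each $j\ge1$ independently, with probability $2^{-j}/N_j$ it
also has a litter of $N_j$ children of rank $j$. The integers $N_1<N_2<\cdots$ will
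be chosen below. We have $q=0$, $m(1)=\E L=4$ and
$m'(1)/m(1)=\E[\omega\log\omega]<\log4$.

Let $\T_i$ be the subtree obtained by deleting all particles of rank greater than
$i$, together with their descendants. Its offspring number is bounded and has mean
$m_i:=4-2^{-i}$. Put $T^{(i)}(\sigma):=e^{-S(\sigma)}/m_i^{|\sigma|}$. In one
generation, this weight is multiplied by a factor in $[1/8,1/2]$. The corresponding
martingale $W^{(i)}_n$ of $\T_i$ is therefore bounded in $L^2$, and its limit $V_i$
is a.s.\ positive. Define $\lambda_i$ by $\E e^{-\lambda_iV_i}=1/2$. We claim that,
given $N_1,\dots,N_{j-1}$, for all large $N_j$ and all later choices,
\begin{equation}\label{e.sup}
\Prob\Bigl[\sup_{i\ge j}\lambda_iV_i\ge j\Bigr]\ge1-3\cdot2^{-j}\,.
\end{equation}
The idea is that different $V_i$ are sensitive to litters of rank $j$ born in
different generations.

For $i\ge j$, let $\gamma_i$ solve $m_{j-1}\E(\omega/m_i)^{\gamma}=1$. The left side
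is strictly decreasing in $\gamma$ and in $i$. It is at least $3/\sqrt8>1$ at
$\gamma=1/2$ and is less than $1$ at $\gamma=1$. So the $\gamma_i$ are distinct
points of $(1/2,1)$. On $\T_{j-1}$, the weights
$\pi_i(\sigma):=T^{(i)}(\sigma)^{\gamma_i}$ define a mean-one martingale, and their
one-step factors lie in $[1/8,2^{-1/2}]$. Its limit $D_i$ thus satisfies $\E D_i=1$
and $\sup_i\E D_i^2<\infty$. The Paley--Zygmund inequality gives
$\inf_i\Prob[D_i\ge1/2]>0$, so $s:=\Prob[\sum_iD_i<\infty]<1$. Consideration of the
three children of rank $0$ shows that $s\le s^3$, whence $s=0$. Let $R$ be a
constant depending only on $j$, to be specified, and choose a finite set $I$ of
indices $i\ge j$ with
\[
\Prob\Bigl[\sum_{i\in I}D_i\ge R+1\Bigr]\ge1-2^{-j}\,.
\]
None of this depends on $N_j,N_{j+1},\dots$.

For $\eps\in(0,1)$, let $\C_i$ be the set of particles of $\T_{j-1}$ that are the
first in their line of descent to satisfy $\pi_i(\sigma)\le\eps$. On $\C_i$, we have
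$\pi_i(\sigma)>\eps/8$. Also $D_i=\sum_{\sigma\in\C_i}\pi_i(\sigma)D_i(\sigma)$,
where the $D_i(\sigma)$ are conditionally independent copies of $D_i$. Hence
\[
\E|\C_i|\le8/\eps\,,\qquad
\E\Bigl(D_i-\sum_{\sigma\in\C_i}\pi_i(\sigma)\Bigr)^2\le\eps\operatorname{Var}D_i\,.
\]
The walk associated with the weights $\pi_i$ has positive bounded steps with mean
\[
\mu_i=\log m_{j-1}+\Lambda(\gamma_i)-\gamma_i\Lambda'(\gamma_i)\,,\qquad
\Lambda(\gamma):=\log\E\omega^\gamma\,.
\]
These means are distinct because $\Lambda''>0$. Choose $\beta>0$ so that the
intervals $[(1-\beta)/\mu_i,(1+\beta)/\mu_i]$, $i\in I$, are disjoint. Let $\C_i'$
be the set of $\sigma\in\C_i$ for which $|\sigma|/\log(1/\eps)$ lies in the $i$th
interval. By the many-to-one formula and the law of large numbers, the expected
$\pi_i$-weight of $\C_i\setminus\C_i'$ tends to $0$ with $\eps$. So the sets $\C_i'$
are disjoint and, for all small $\eps$,
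\begin{equation}\label{e.many}
\Prob\Bigl[\sum_{i\in I}|\C_i'|\ge R/\eps\Bigr]\ge1-2\cdot2^{-j}\,.
\end{equation}

Take $\eps:=16(128j+1)/N_j$. Fix $i\in I$, and put $t:=\eps^{1/\gamma_i}$ and
$u(z):=\E[1-e^{-z\lambda_iV_i}]$. On $\C_i$, we have $t/8<T^{(i)}(\sigma)\le t$. The
strict ancestors of members of $\C_i$ number at most $|\C_i|$, and each has a litter
of rank at least $j$ with probability at most $1/N_j$. If none has one, then
$V_i=\sum_{\sigma\in\C_i}T^{(i)}(\sigma)V_i(\sigma)$, where $V_i(\sigma)$ is the
copy of $V_i$ at $\sigma$. Therefore
\[
\frac12=u(1)\le\frac8\eps\Bigl(u(t)+\frac1{N_j}\Bigr)\,.
\]
This gives $u(t)\ge128j/N_j$ and, by concavity, $u(t/64)\ge2j/N_j$.

Suppose that $\sigma\in\C_i'$ has a litter of rank $j$. Each of its $N_j$ members
has $T^{(i)}$-weight at least $t/64$. So the contribution $\Gamma$ of the litter to
$\lambda_iV_i$ satisfies $\E e^{-\Gamma}\le(1-2j/N_j)^{N_j}\le e^{-2j}$, whence
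$\Prob[\Gamma\ge j]\ge1/2$. Given $\T_{j-1}$ and its displacements, the events that
$\sigma$ has such a litter with $\Gamma\ge j$ are independent as $\sigma$ ranges over
the disjoint union of the $\C_i'$. Each has probability at least $2^{-j-1}/N_j$. On
the event in \eqref{e.many}, the conditional probability that none occurs is at most
$\exp(-2^{-j-1}R/(\eps N_j))$. Since $\eps N_j$ depends only on $j$, we can choose
$R$ to make this at most $2^{-j}$. This proves \eqref{e.sup}.

Now choose the parameters recursively, always respecting \eqref{e.sup}. Given
$N_1,\dots,N_i$, take $n_i>n_{i-1}$ with
$\Prob[|W^{(i)}_{n_i}/V_i-1|>2^{-i}]\le2^{-i}$, and then take
$N_{i+1}\ge2^i4^{n_i}$. With probability at least $1-2^{-i}$, all of generation
$n_i$ lies in $\T_i$. By the Borel--Cantelli lemma,
\[
W_{n_i}\sim(m_i/4)^{n_i}V_i\quad\text{and}\quad\limsup_i\lambda_iV_i=\infty
\qquad\text{a.s.}
\]
Let $c_n$ be the constants of Theorem~\ref{t.gen} and put
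$b_i:=c_{n_i}(m_i/4)^{n_i}$. Then $b_iV_i\to\Delta\in(0,\infty)$ in probability, so
$\lambda_i/b_i$ tends to the finite positive number $z$ with $\E e^{-z\Delta}=1/2$.
Thus $\limsup_ic_{n_i}W_{n_i}=\infty$ a.s. Finally, any constants as in
Theorem~\ref{t.iff}(ii) are asymptotic to a positive multiple of these $c_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ex}{\rm(B)}]
Every particle has two children of rank $0$ with $X=0$. For each $j\ge1$, it may
also have two litters of rank $j$, all these events being independent. A
\textbf{rare} litter occurs with probability $2^{-j}/N_j$ and has $N_j$ members with
$X=0$. A \textbf{light} litter occurs with probability $1/2$ and has $K_j$ members
with $e^{-X}=2p_j/K_j$, where $0<p_j\le8^{-j}$. Let $B_j(\sigma)$ be the indicator
that $\sigma$ has the light litter. Define $\T_j$ as before, and put
\[
m_j:=2+\sum_{l\le j}(2^{-l}+p_l)\,,\qquad r_j:=m_j+2^{-j-1}\,,\qquad
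\Sigma_j:=\sum_{\sigma\in\T_j}e^{-S(\sigma)}r_j^{-|\sigma|}\,.
\]
Then $m(1)=\lim m_j\in(3,4)$, so $Y_1\ge\log3$. Also $r_{j-1}\le m_j<r_j$ and
$\E\Sigma_j=2^{j+1}r_j\le2^{j+3}$. For times $n_j\uparrow\infty$, set
\[
G_j:=\frac1{2p_jm_j^{n_j-1}}\sum_{|\sigma|=n_j}e^{-S(\sigma)}\,,\qquad
F_j:=\sum_{\sigma\in\T_{j-1},\ |\sigma|<n_j}
e^{-S(\sigma)}m_j^{-|\sigma|}B_j(\sigma)\,.
\]
Choose $p_j,n_j,N_j,K_j$ in this order, for $j=1,2,\dots$, to meet the following
requirements.
\begin{itemize}
\item Take $n_j$ so large that $(m_{j-1}/m_j)^{n_j}\le4^{-j}p_j$ and
$(m_j/r_j)^{n_j}\le8^{-j}$. The contribution of $\T_{j-1}$ to $G_j$ then has mean at
most $2\cdot4^{-j}$.
\item Take $N_j$ so large that, with probability at least $1-2^{-j}$, no particle of
$\T_{j-1}$ before generation $n_j$ has a rare litter of rank $j$.
\item Consider the light litters of rank $j$ born to $\T_{j-1}$, with their
descendants in $\T_j$. Take $K_j$ so large that their contribution to $G_j$ is within
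$2^{-j}$ of $F_j$ with probability at least $1-2^{-j}$. Chebyshev's inequality allows
this: $F_j$ is the conditional mean of the contribution, and the sum of $e^{-X}$ over
a family in $\T_j$ has a bound that does not depend on $K_j$.
\item Take the later $p_l$ and $1/N_l$ so small that the particles outside $\T_j$
contribute at most $2^{-j}$ to $G_j$ with probability at least $1-2^{-j}$. This is
possible because, before generation $n_j$, rare litters of higher rank born to $\T_j$
are then unlikely, while the descendants of light ones contribute at most
$n_j4^{n_j}p_j^{-1}\sum_{l>j}p_l$ in mean.
\end{itemize}
It follows that $G_j-F_j\to0$ in probability.

Next, $\Sigma_j-\Sigma_{j-1}$ is at most the contribution of $\T_j\setminus\T_{j-1}$
to $\Sigma_j$. The part coming from light litters of rank $j$ born to $\T_{j-1}$ has
mean at most $p_j\,\E\Sigma_{j-1}\,\E\Sigma_j\le2^{5-j}$. Outside an event of
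probability $2^{-j}$, the rest lies beyond generation $n_j$, and those generations
contribute at most $2^{j+3}8^{-j}$ in mean. Hence $\sup_j\Sigma_j<\infty$ a.s. Since
$F_j\le\Sigma_{j-1}$, the sequence $G_j$ is tight.

Realize the process on a product of countably many independent indicators, one for
each possible litter of each possible particle. Let $\iota_j$ be the map that flips
$B_j(0)$. It preserves the measure and changes $F_j$ by exactly $1$, so
$|G_j\circ\iota_j-G_j|\to1$ in probability. Suppose that $c_nW_n$ converges in
probability to a finite $\Delta$. Then $b_jG_j\to\Delta$ in probability for some
constants $b_j$. Approximating $\Delta$ by functions of finitely many indicators, we
see that $\Delta\circ\iota_j-\Delta\to0$ in probability. Therefore $b_j\to0$, and
tightness of $G_j$ gives $\Delta=0$ a.s.
\end{proof}

\bigskip
\centerline{\bf REFERENCES}
\medskip
\begingroup\small\parindent=0pt
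\newcommand{\rf}[2]{\par\hangindent=.8cm\hangafter=1\textsc{#1} (#2).}

\rf{A\"\i d\'ekon, E. and Shi, Z.}{2014} The Seneta--Heyde scaling for the branching
random walk, \textit{Ann. Probab.} \textbf{42}, 959--993.

\rf{Alsmeyer, G., Biggins, J. D. and Meiners, M.}{2012} The functional equation of
the smoothing transform, \textit{Ann. Probab.} \textbf{40}, 2069--2105.

\rf{Alsmeyer, G. and Iksanov, A.}{2009} A log-type moment result for perpetuities
and its application to martingales in supercritical branching random walks,
\textit{Electron. J. Probab.} \textbf{14}, 289--312.

\rf{Babillot, M., Bougerol, P. and Elie, L.}{1997} The random difference equation
$X_n=A_nX_{n-1}+B_n$ in the critical case, \textit{Ann. Probab.} \textbf{25},
478--493.

\rf{Biggins, J. D.}{1977} Martingale convergence in the branching random walk,
\textit{J. Appl. Probab.} \textbf{14}, 25--37.

\rf{Biggins, J. D. and Kyprianou, A. E.}{1997} Seneta--Heyde norming in the
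branching random walk, \textit{Ann. Probab.} \textbf{25}, 337--360.

\rf{Biggins, J. D. and Kyprianou, A. E.}{2005} Fixed points of the smoothing
transform: the boundary case, \textit{Electron. J. Probab.} \textbf{10}, 609--631.

\rf{Boutaud, P. and Maillard, P.}{2019} A revisited proof of the Seneta--Heyde
norming for branching random walks under optimal assumptions, \textit{Electron. J.
Probab.} \textbf{24}, no.~99.

\rf{Boutaud, P. and Maillard, P.}{2020} Seneta--Heyde norming for branching random
walks with $\alpha$-stable spine, arXiv:2004.03393.

\rf{Chen, X.}{2015} A necessary and sufficient condition for the nontrivial limit of
the derivative martingale in a branching random walk, \textit{Adv. Appl. Probab.}
\textbf{47}, 741--760.

\rf{Feller, W.}{1971} \textit{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, New York.

\rf{He, H., Liu, J. and Zhang, M.}{2016} On Seneta--Heyde scaling for a stable
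branching random walk, arXiv:1610.03575.

\rf{Heyde, C. C.}{1970} Extension of a result of Seneta for the super-critical
Galton--Watson process, \textit{Ann. Math. Statist.} \textbf{41}, 739--742.

\rf{Hu, Y. and Shi, Z.}{2009} Minimal position and critical martingale convergence
in branching random walks, and directed polymers on disordered trees, \textit{Ann.
Probab.} \textbf{37}, 742--789.

\rf{Iksanov, A. M.}{2004} Elementary fixed points of the BRW smoothing transforms
with infinite number of summands, \textit{Stochastic Process. Appl.} \textbf{114},
27--50.

\rf{Kahane, J.-P. and Peyri\`ere, J.}{1976} Sur certaines martingales de Benoit
Mandelbrot, \textit{Adv. in Math.} \textbf{22}, 131--145.

\rf{Krasnosel'skii, M. A.}{1964} \textit{Positive Solutions of Operator Equations}.
Noordhoff, Groningen.

\rf{Kyprianou, A. E.}{1998} Slow variation and uniqueness of solutions to the
functional equation in the branching random walk, \textit{J. Appl. Probab.}
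\textbf{35}, 795--801.

\rf{Liu, Q.}{1998} Fixed points of a generalized smoothing transformation and
applications to the branching random walk, \textit{Adv. Appl. Probab.} \textbf{30},
85--112.

\rf{Lyons, R.}{1997} A simple path to Biggins' martingale convergence for branching
random walk, in \textit{Classical and Modern Branching Processes}, IMA Vol. Math.
Appl. \textbf{84}, 217--221. Springer, New York.

\rf{Seneta, E.}{1968} On recent theorems concerning the supercritical Galton--Watson
process, \textit{Ann. Math. Statist.} \textbf{39}, 2098--2102.
\par\endgroup

\end{document}
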